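\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\diva}{\operatorname{div}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Cp}{\mathcal{P}}
\newcommand{\Pe}{\mathcal{P}_f}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}

\title[A flux inequality for free energy minimizers]{A flux inequality for free energy minimizers with radial densities}
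\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aryan and Silini proved that centered balls are the only minimizers of weighted
perimeter plus potential energy at fixed weighted volume, provided the radial
density $e^\psi$ and the radial potential $g$ are nondecreasing and
$\psi''+g'>0$. We give a short proof of this theorem. The comparison analysis of
the generating curve, which goes back to Chambers, is replaced by one
differential inequality for an explicit flux. The same inequality gives
quadratic stability with an explicit constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $f=e^\psi$ be a radial density on $\R^n$ and let $g$ be a radial potential.
A drop occupying a set $F$ has free energy and weighted volume
\[
\E(F):=\Pe(F)+\int_F gf\,dx,\qquad \abs{F}_f:=\int_F f\,dx,
\]
where $\Pe(F):=\int_{\partial^*F}f\,d\Haus^{n-1}$, and $\Pe(F):=+\infty$ if $F$
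does not have locally finite perimeter. For $v>0$ we consider the problem
\begin{equation}\label{eq:problem}\tag{$\ast$}
\inf\bigl\{\E(F):\abs{F}_f=v\bigr\}.
\end{equation}
The natural candidate is the ball $B_R$ centered at the origin with
$\abs{B_R}_f=v$, and there are two things to ask about it.
\begin{itemize}
\item[Q1)] For which weights is $B_R$ the only solution of \eqref{eq:problem}?
\item[Q2)] How fast does the energy grow as a set moves away from $B_R$?
\end{itemize}

For $g\equiv0$, the minimality of $B_R$ for convex $\psi$ was conjectured by
Brakke, see \cite{RCBM}. After partial results in \cite{KZ,FM,MP}, it was proved
by Chambers \cite{Ch}. McGillivray \cite{McG} gave another proof in the plane,
and Fusco and La Manna \cite{FL} answered Q2). For $\psi\equiv0$ both questions
are treated by Indrei and Karakhanyan \cite{IK}. When both weights are present,
Aryan and Silini \cite{AS} answered Q1) and Q2) for nondecreasing $\psi,g$ with
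$\psi''+g'>0$, and showed that neither monotonicity assumption can simply be
dropped. More recently, integral methods have been used to classify closed
critical or stable hypersurfaces for special classes of densities, without a
potential \cite{JS,BX1,BX2}.

The classification in \cite{AS} follows Chambers' scheme. The generating curve
of a symmetrized minimizer is cut into three arcs. These are studied through
families of tangent and osculating circles and a reflection of one arc onto
another, using a series of geometric lemmas from \cite{Ch,BBCLT}. Stability is
then a separate argument, based on a Fuglede-type expansion and a selection
principle. We show that one computation along the whole curve can replace both
arguments.

\subsection{Main results}
We write $r=\abs{x}$ and use the same letter for a radial function and its
profile. Throughout the paper
\begin{equation}\label{eq:standing}
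\psi\in C^2([0,\infty)),\quad \psi\geq0,\quad\psi'\geq0,\quad \psi'(0)=0,
\qquad g\in C^1([0,\infty)),
\end{equation}
and we set
\[
K:=\psi'+g,\qquad \tau:=\frac{2}{n+1}.
\]

\begin{definition}
The weights $\psi,g$ are \emph{monotone} if $g\geq0$, $g'\geq0$ and
$K'=\psi''+g'\geq0$.
\end{definition}

The first statement is the main theorem of Aryan and Silini
\cite[Theorem 1.5]{AS}. Their additional assumptions, that $\psi,g\in C^3$ and
$\psi+g\to\infty$, are not needed.

\begin{theorem}\label{thm:main}
Let $n\geq1$, and let $\psi,g$ be monotone weights with $\psi''+g'>0$ on
$(0,\infty)$. Then for every $v>0$ the centered ball of weighted volume $v$
solves \eqref{eq:problem}, and it is the only solution up to null sets.
\end{theorem}

We obtain it from the following inequality.

\begin{theorem}\label{thm:gap}
Let $n\geq1$, let $\psi,g$ be monotone weights, and let $R>0$. Every measurable
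set $E$ with $\abs{E}_f=\abs{B_R}_f$ satisfies
\begin{equation}\label{eq:gap}
\E(E)-\E(B_R)\geq\frac{2}{n+1}\int_{E\triangle B_R}\abs{K(r)-K(R)}\,f\,dx.
\end{equation}
\end{theorem}

For $g\equiv0$ this contains the minimality of centered balls for log-convex
densities, though not Chambers' description of the equality cases when $\psi$ is
affine near $R$. It also gives the stability theorem \cite[Theorem 1.8]{AS},
with an explicit constant.

\begin{corollary}\label{cor:stability}
In the setting of Theorem \ref{thm:gap}, suppose that $\psi''(R)+g'(R)>0$. Then
\[
\E(E)-\E(B_R)\geq\frac{c_R}{4(n+1)\Pe(B_R)}\,\abs{E\triangle B_R}_f^2,
\qquad c_R:=\inf_{0\leq r<R}\frac{K(R)-K(r)}{R-r}>0.
\]
\end{corollary}

The proof has two new ingredients. The first is a flux along the generating
curve, defined in \eqref{eq:flux}. It vanishes at both ends of the curve and,
after multiplication by a positive factor, it increases unless the curve is a
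centered half circle. The second is that this monotonicity needs only
\begin{equation}\label{eq:weak}
g'+k\psi''\geq0\qquad\text{for every }k\in[\tau,1].
\end{equation}
For monotone weights, \eqref{eq:weak} survives when $\tau K$ is subtracted from
$g$, and the subtracted term becomes the right-hand side of \eqref{eq:gap}. So
we never have to study equality cases. We are then free to perturb the problem,
which makes existence and boundedness of minimizers elementary.

Several ideas are taken from earlier work. The reduction to a curve by spherical
symmetrization is used in \cite{KZ,MP,Ch,AS}. Mean convexity via the farthest
point is due to Morgan and Pratelli \cite{MP}. Following the difference of the
two principal curvatures, and using mean convexity to prevent the curve from
turning back, are features of \cite{Ch}. For constant weights our flux is the
classical first integral of Delaunay surfaces, see for instance \cite{KKS}. For
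$\psi\equiv0$, stability is derived from the potential term in \cite{IK}. None
of the results of these papers, or of \cite{AS}, is used in the proofs.

\subsection{Structure of the paper}
Section \ref{sec:existence} lists the classical theorems we rely on and
constructs a smooth symmetric minimizer of a penalized problem. Section
\ref{sec:optimal} proves the flux inequality and deduces that centered balls are
optimal under \eqref{eq:weak}. Theorems \ref{thm:main} and \ref{thm:gap} and
Corollary \ref{cor:stability} are proved in Section \ref{sec:stability}.

\section{Existence, symmetry, and regularity}\label{sec:existence}

\subsection{Classical tools}
We denote by $\Cp$ the Euclidean perimeter, by $\nu$ the outer unit normal, and
by $H$ the sum of the principal curvatures, so that $H=(n-1)/R$ on
$\partial B_R$. Besides the basic theory of sets of finite perimeter
\cite{Maggi}, we use three facts, for $n\geq2$.

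\smallskip
\noindent\textbf{(A) Spherical symmetrization} \cite[Theorem 1.1]{CPS}.
Let $E$ have finite volume and perimeter. Let $E^\star$ be the set which meets
each sphere $\partial B_r$ in the open cap centered at $re_1$ with the same area
as $E\cap\partial B_r$. Then
$\Cp(E^\star;\{r\in I\})\leq\Cp(E;\{r\in I\})$ for every Borel set
$I\subset(0,\infty)$.

Hence $\abs{E^\star}_f=\abs{E}_f$ and $\E(E^\star)\leq\E(E)$. We call $E$
\emph{spherically symmetric} if $E=E^\star$ up to a null set.

\smallskip
\noindent\textbf{(B) Almost minimal boundaries}
\cite[Theorems 21.8, 28.1 and 28.6]{Maggi}.
Let $\Omega$ be open and $C\geq0$. Let $E$ be a set of locally finite perimeter
such that $\Cp(E;U)\leq\Cp(F;U)+C\abs{E\triangle F}$ whenever $U$ is open and
$E\triangle F\Subset U\Subset\Omega$. Normalize $E$ so that $\partial E$ is the
support of its perimeter measure. Then in $\Omega$ the boundary $\partial E$ is
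a $C^{1,\gamma}$ hypersurface, $0<\gamma<1/2$, outside a relatively closed
singular set. This set is empty if $n\leq7$ and has Hausdorff dimension at most
$n-8$ otherwise. At a singular point, some sequence of blow-ups of $E$ converges
to a perimeter minimizing cone which is singular at its vertex.

\smallskip
\noindent\textbf{(C) Schauder regularity.}
A $C^{1,\gamma}$ hypersurface with H\"older continuous distributional mean
curvature is of class $C^2$. (This is \cite[Theorem 8.32]{GT} applied to the
difference quotients of a local graph.)

\smallskip
We also need the standard fact that cutting with a centered ball does not
increase $\Pe$.

\begin{lemma}\label{lem:cut}
If $n\geq1$ and $\abs{E}_f+\Pe(E)<\infty$, then $\Pe(E\cap B_t)\leq\Pe(E)$ for
almost every $t>0$.
\end{lemma}
\begin{proof}
The field $x/r$ has nonnegative divergence. For almost every $t$, the divergence
theorem on $E\setminus B_t$ therefore gives
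$\Haus^{n-1}(E\cap\partial B_t)\leq\Cp(E;\{r>t\})$. Since $f$ is nondecreasing,
\[
\Pe(E\cap B_t)=\Pe(E;B_t)+f(t)\Haus^{n-1}(E\cap\partial B_t)\leq\Pe(E).\qedhere
\]
\end{proof}

\subsection{A penalized problem}

\begin{proposition}\label{prop:existence}
Let $n\geq2$, $g\geq0$, and $g(r)\to\infty$ as $r\to\infty$. For any $v,j>0$ the
functional
\[
\J(F):=\E(F)+j\bigl(\abs{F}_f-v\bigr)^2
\]
has a minimizer $E$ which is a bounded, spherically symmetric, possibly empty
open set with $C^2$ boundary. Moreover, for some constant $\Lambda$,
\begin{equation}\label{eq:EL}
H+\nabla\psi\cdot\nu+g=\Lambda\qquad\text{on }\partial E.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Existence.} Since $f\geq1$, a minimizing sequence has bounded volume and
perimeter, so a subsequence converges locally to a set $E$. The weighted volume
of its terms outside $B_t$ is at most $C/\inf_{r\geq t}g$, so the weighted
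volumes converge to $\abs{E}_f$. By lower semicontinuity $E$ is a minimizer, and
by (A) we may take it spherically symmetric.

\emph{Boundedness.} For almost every $t$, Lemma \ref{lem:cut} gives
\[
0\leq\J(E\cap B_t)-\J(E)\leq\Bigl(2jv-\inf_{r\geq t}g\Bigr)\abs{E\setminus B_t}_f.
\]
So $E\setminus B_t$ is null for large $t$, and we can fix $L$ with
$E\Subset B_L$.

\emph{Almost minimality.} Minimality of $E$ gives a constant $C$ such that
$\Pe(E)\leq\Pe(F)+C\abs{E\triangle F}$ for all $F\subset B_L$. To remove the
weight, fix such an $F$ of finite perimeter. Apply the inequality to the
superlevel sets of $w:=(1-1/f)\chi_E+\chi_F/f$, which takes values in $[0,1]$.
By the coarea formula and the product rule,
\begin{align*}
\Pe(E)&\leq\int f\,d\abs{Dw}+C\int\abs{w-\chi_E}\,dx\\
&\leq\Pe(E)-\Cp(E)+\Cp(F)+\Bigl(\max_{[0,L]}\psi'+C\Bigr)\abs{E\triangle F}.
\end{align*}
Thus (B) applies to $E$ with $\Omega=B_L$.

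\emph{Regularity.} If a set as in (B) is invariant under the rotations about the
$e_1$-axis, its singular points lie on that axis, because any other point sweeps
out an $(n-2)$-sphere. Suppose that $E$ has a singular point, so that $n\geq8$.
The cone given by (B) is again invariant. Off the axis its boundary is therefore
a minimal hypersurface made of circular cones $\{x_1=r\cos\theta\}$. Such a cone
has mean curvature $\pm(n-2)\cot\theta/r$, so $\theta=\pi/2$. The blow-up is
then a half-space, a contradiction. Hence $E$ can be taken open with
$C^{1,\gamma}$ boundary.

Finally, the first variation of $\J$ along $Y/f$, with
$Y\in C^1_c(\R^n;\R^n)$, reads
\[
\int_{\partial E}\diva_{\partial E}Y\,d\Haus^{n-1}
=\int_{\partial E}(\Lambda-g-\nabla\psi\cdot\nu)\,Y\cdot\nu\,d\Haus^{n-1},
\qquad\Lambda:=2j(v-\abs{E}_f).
\]
By \eqref{eq:standing}, $g$ and $\nabla\psi$ are locally Lipschitz on $\R^n$.
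So (C) shows that $\partial E$ is of class $C^2$, and \eqref{eq:EL} holds.
\end{proof}

\section{Characterization of optimal sets}\label{sec:optimal}

The core of the paper is the following rigidity statement, in which minimality
plays no role.

\begin{proposition}\label{prop:rigidity}
Let $n\geq2$, and suppose that $g'+k\psi''>0$ on $(0,\infty)$ for every
$k\in[\tau,1]$. Let $E$ be a nonempty, bounded, spherically symmetric open set
with $C^2$ boundary satisfying \eqref{eq:EL}. Then $E$ is a centered ball.
\end{proposition}

We work under these hypotheses in the next two subsections, and write $m:=n-1$.

\subsection{The generating curve}
By symmetry, $\partial E$ is generated by its intersection with the half-plane
$\{x_1e_1+ye_2:y\geq0\}$. This intersection consists of finitely many $C^2$
curves. Each is either a loop in $\{y>0\}$ or an arc which meets the axis
orthogonally at its two endpoints and nowhere else. Fix one of them and
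parametrize it by arc length $s$, so that the tangent is $\nu$ rotated by
$+\pi/2$. A dot denotes $d/ds$.

Where $y>0$ we use polar coordinates $(x_1,y)=(r\cos\theta,r\sin\theta)$,
$0<\theta<\pi$, with orthonormal frame $e_r,e_\theta$. Spherical symmetry means
that $\chi_E$ is nonincreasing in $\theta$, so $\nu\cdot e_\theta\geq0$. We can
therefore write
\[
\nu=\cos\phi\,e_r+\sin\phi\,e_\theta,\quad\phi\in[0,\pi],\qquad
u:=\cos\phi,\qquad\alpha:=\theta+\phi\in(0,2\pi).
\]
Then $\nu=(\cos\alpha,\sin\alpha)$, the tangent is $(-\sin\alpha,\cos\alpha)$,
and
\begin{equation}\label{eq:frame}
\dot y=\cos\alpha,\qquad\dot r=-\sin\phi,\qquad r\dot\theta=u.
\end{equation}
The principal curvatures of $\partial E$ are $\dot\alpha$ and, with multiplicity
$m-1$, $\sin\alpha/y$. So \eqref{eq:EL} becomes
\begin{equation}\label{eq:ODE}
H=\dot\alpha+(m-1)\frac{\sin\alpha}{y}=\Lambda-g-u\psi'.
\end{equation}
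Since $r$ is monotone, a loop would lie in a half circle, which is impossible.
The curve is thus an arc, defined for $s\in[0,\ell]$. At both ends $y\to0$ and
$\sin\alpha\to0$. At $s=\ell$ the curve descends to the axis, so there
$\alpha\to\pi$.

\begin{lemma}\label{lem:angle}
We have $\alpha<\pi$ on $(0,\ell)$.
\end{lemma}
\begin{proof}
Let $b:=\max_{\partial E}\abs{x}$. At a point where the maximum is attained,
$\nu=x/b$ and $H\geq m/b$, so $\Lambda\geq m/b+K(b)$. The hypothesis with $k=1$
says that $K$ is increasing. As $\psi'\geq0$, everywhere on the curve
\[
H\geq\Lambda-K(r)\geq\Lambda-K(b)>0.
\]
By \eqref{eq:ODE}, $\dot\alpha\geq H>0$ wherever $\alpha\geq\pi$. If $\alpha$
reached $\pi$, it would increase strictly from then on and could not tend to
$\pi$ as $s\to\ell$.
\end{proof}

\subsection{The flux}
Along the curve define
\begin{equation}\label{eq:flux}
k:=\tau+(1-\tau)\max\{u,0\},\qquad
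Z:=y^m\bigl(\Lambda-g-k\psi'\bigr)-m\,y^{m-1}\sin\alpha.
\end{equation}
Note that $k\in[\tau,1]$ and $k\geq u$. The function $Z$ is locally Lipschitz on
$(0,\ell)$ and tends to $0$ at both ends. Set $\sigma:=1-\tau$ where $u>0$ and
$\sigma:=0$ elsewhere, so that $\dot k=-\sigma\dot\phi\sin\phi$ almost
everywhere.

\begin{lemma}\label{lem:flux}
Almost everywhere on $(0,\ell)$,
\begin{equation}\label{eq:fluxineq}
\dot Z\geq(\sigma\psi'\sin\phi)\,Z+y^m(g'+k\psi'')\sin\phi.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:frame} and \eqref{eq:ODE},
\[
\frac{d}{ds}\bigl(y^{m-1}\sin\alpha\bigr)=y^{m-1}H\cos\alpha,\qquad
\Lambda-g-k\psi'=H-(k-u)\psi'.
\]
When we differentiate $Z$, the two terms containing $H$ cancel and leave
\begin{equation}\label{eq:Zdot}
\dot Z=y^m(g'+k\psi'')\sin\phi
+y^{m-1}\psi'\bigl[\sigma\,y\dot\phi\,\sin\phi-m(k-u)\cos\alpha\bigr].
\end{equation}
Next we express $\dot\phi$ through $Z$. Equation \eqref{eq:ODE} gives
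$y^{1-m}Z=y\dot\alpha-\sin\alpha-y(k-u)\psi'$, and \eqref{eq:frame} gives
$y\dot\theta=\sin\theta\cos\phi=\sin\alpha-\sin\phi\cos\theta$. Hence
\[
y\dot\phi=y\dot\alpha-y\dot\theta=y^{1-m}Z+y(k-u)\psi'+\sin\phi\cos\theta
\geq y^{1-m}Z+\sin\phi\cos\theta.
\]
Insert this in \eqref{eq:Zdot}. Since $\psi'\geq0$ and $\sigma\sin\phi\geq0$, it
remains to check that
\[
A:=\sigma\sin^2\phi\cos\theta-m(k-u)\cos\alpha\geq0.
\]
If $u\leq0$, then $\sigma=0$ and $\pi/2\leq\phi<\alpha<\pi$ by Lemma
\ref{lem:angle}, so $A\geq0$. If $u>0$, then $k-u=\tau(1-u)$, and
$m\tau=2\sigma$ by the choice $\tau=2/(m+2)$. Therefore
\begin{align*}
A&=\sigma(1-u)\bigl[(1+u)\cos\theta-2\cos\alpha\bigr]\\
&=\sigma(1-u)\bigl[(\cos\theta-\cos\alpha)+\sin\theta\sin\phi\bigr]\geq0,
\end{align*}
because $0<\theta\leq\alpha<\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigidity}]
The coefficient $q:=\sigma\psi'\sin\phi$ is bounded. By Lemma \ref{lem:flux} the
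function $Z(s)\exp(-\int_0^sq)$ is nondecreasing. It tends to $0$ at both ends,
so $Z\equiv0$. As $g'+k\psi''>0$, inequality \eqref{eq:fluxineq} now forces
$\sin\phi\equiv0$, and $\phi\equiv0$ because $\phi<\alpha<\pi$. Thus $r$ is
constant and $\nu=e_r$ along the curve.

The curve was arbitrary, so $\partial E$ is a finite union of centered spheres,
and on each of them the outer normal points away from the origin. There is only
one such sphere, since the shell between two consecutive ones would lie both
inside and outside $E$.
\end{proof}

\begin{remark}
The choice of $k$ can be read off the computation. Taking $k=u$ would make
$y^{-m}Z$ the difference of the principal curvatures, but then
$g'+u\psi''$ has no sign when $u<0$. For a general $\tau$ in \eqref{eq:flux},
one finds $A=(1-\tau-m\tau/2)\,\phi^2\cos\theta+O(\phi^3)$ as $\phi\to0$. Since
$\cos\theta$ takes both signs, this dictates $\tau=2/(n+1)$.
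\end{remark}

\subsection{Minimality of centered balls}
If $K$ is nondecreasing and $F$ is a bounded set with $\abs{F}_f=\abs{B_R}_f$,
subtracting the constant $K(R)$ from $K$ shows that
\begin{equation}\label{eq:bathtub}
\int_FKf\,dx-\int_{B_R}Kf\,dx=\int_{F\triangle B_R}\abs{K(r)-K(R)}\,f\,dx\geq0.
\end{equation}
In the next statement $g$ need not be nonnegative or monotone.

\begin{proposition}\label{prop:minimality}
Let $n\geq1$ and assume \eqref{eq:weak}. Then $\E(F)\geq\E(B_R)$ for every
bounded measurable set $F$ with $\abs{F}_f=\abs{B_R}_f>0$.
\end{proposition}
\begin{proof}
We may assume that $F$ has finite perimeter. Suppose first that $n\geq2$. For
$\varepsilon>0$ consider the potential
\[
g_\varepsilon(r):=g(r)+\varepsilon\int_0^r\bigl(1+\rho\abs{g'(\rho)}\bigr)\,d\rho.
\]
It satisfies \eqref{eq:weak} strictly, and $g_\varepsilon'\geq\varepsilon$ for
$r\geq1/\varepsilon$. Also $g_\varepsilon\to g$ uniformly on $F\cup B_R$ as
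$\varepsilon\to0$, and adding a constant to the potential does not change
$\E(F)-\E(B_R)$. So we may assume that \eqref{eq:weak} is strict, $g\geq0$, and
$g\to\infty$.

Let $v:=\abs{F}_f$. By Propositions \ref{prop:existence} and
\ref{prop:rigidity}, for every $j>0$ the functional $\J$ is minimized by a
centered ball $B_{R_j}$ with $R_j\geq0$. Comparison with $F$ gives
\[
\E(B_{R_j})+j\bigl(\abs{B_{R_j}}_f-v\bigr)^2\leq\E(F).
\]
Both terms on the left are nonnegative. Letting $j\to\infty$, we get $R_j\to R$
and $\E(B_R)\leq\E(F)$.

If $n=1$, then $F$ is a finite union of intervals. Each interval $I=(a,b)$
satisfies
\[
f(\abs{a})+f(\abs{b})=2\min_{\overline I}f+\int_I\psi'(r)f\,dx.
\]
Hence $\E(F)\geq2f(0)+\int_FKf\,dx$, with equality for $F=B_R$. We conclude by
\eqref{eq:bathtub}, as $K'\geq0$ by \eqref{eq:weak}.
\end{proof}

\section{Uniqueness and stability}\label{sec:stability}

It remains to use the gap between monotonicity of the weights and condition
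\eqref{eq:weak}.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $\tilde g:=g-\tau K$. For every $k\in[\tau,1]$,
\[
\tilde g'+k\psi''=(1-k)g'+(k-\tau)K'\geq0.
\]
So Proposition \ref{prop:minimality} applies to the weights $\psi,\tilde g$. For
bounded $E$ it says that
\[
\E(E)-\tau\int_EKf\,dx\geq\E(B_R)-\tau\int_{B_R}Kf\,dx,
\]
which is \eqref{eq:gap} by \eqref{eq:bathtub}.

For a general $E$ we may assume $\E(E)<\infty$. Define $R_t$ by
$\abs{B_{R_t}}_f=\abs{E\cap B_t}_f$, so that $R_t\to R$ as $t\to\infty$. By
Lemma \ref{lem:cut} and $g\geq0$, we have $\E(E\cap B_t)\leq\E(E)$ for almost
every $t$. Apply \eqref{eq:gap} to $E\cap B_t$ and $B_{R_t}$, and let
$t\to\infty$ using Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $K$ is strictly increasing. Hence the right-hand side of
\eqref{eq:gap} is positive unless $E\triangle B_R$ is a null set.
\end{proof}

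\begin{proof}[Proof of Corollary \ref{cor:stability}]
We have $c_R>0$ because $K$ is nondecreasing and $K'(R)>0$. Let
$\delta:=\abs{E\triangle B_R}_f$ and $p:=\Pe(B_R)$. Then
$\abs{B_R\setminus E}_f=\delta/2$, and the shell $B_R\setminus B_{R-t}$ has
weighted volume at most $tp$. In particular $\delta/2\leq Rp$, and
\[
\int_{B_R\setminus E}(R-r)f\,dx=\int_0^R\abs{B_{R-t}\setminus E}_f\,dt
\geq\int_0^{\delta/(2p)}\Bigl(\frac\delta2-tp\Bigr)dt=\frac{\delta^2}{8p}.
\]
Since $K(R)-K(r)\geq c_R(R-r)$ on $B_R$, the claim follows from \eqref{eq:gap}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S.~Aryan and L.~Silini, \emph{Free energy minimizers with radial
densities: classification and quantitative stability}, arXiv:2412.03997 (2024).

\bibitem{BX1} J.~Bai and C.~Xia, \emph{An Alexandrov-type theorem in warped
product manifolds with radial density}, arXiv:2608.08548 (2026).

\bibitem{BX2} J.~Bai and C.~Xia, \emph{Stable constant weighted mean curvature
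hypersurfaces in anti-Gaussian space}, arXiv:2608.22225 (2026).

\bibitem{BBCLT} W.~Boyer, B.~Brown, G.~R. Chambers, A.~Loving and S.~Tammen,
\emph{Isoperimetric regions in $\R^n$ with density $r^p$}, Anal. Geom. Metr.
Spaces \textbf{4} (2016), 236--265.

\bibitem{CPS} F.~Cagnetti, M.~Perugini and D.~St\"oger, \emph{Rigidity for
perimeter inequality under spherical symmetrisation}, Calc. Var. Partial
Differential Equations \textbf{59} (2020), article 139.

\bibitem{Ch} G.~R. Chambers, \emph{Proof of the log-convex density conjecture},
J. Eur. Math. Soc. \textbf{21} (2019), 2301--2332.

\bibitem{FM} A.~Figalli and F.~Maggi, \emph{On the isoperimetric problem for
radial log-convex densities}, Calc. Var. Partial Differential Equations
\textbf{48} (2013), 447--489.

\bibitem{FL} N.~Fusco and D.~A. La Manna, \emph{Some weighted isoperimetric
inequalities in quantitative form}, J. Funct. Anal. \textbf{285} (2023).

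\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, Classics in Mathematics, Springer, 2001.

\bibitem{IK} E.~Indrei and A.~Karakhanyan, \emph{Minimizing the free energy},
arXiv:2304.01866 (2023).

\bibitem{JS} F.~Johne and L.~Silini, \emph{Alexandrov theorem for constant
weighted mean curvature surfaces}, arXiv:2608.05119 (2026).

\bibitem{KZ} A.~V. Kolesnikov and R.~I. Zhdanov, \emph{On isoperimetric sets of
radially symmetric measures}, Contemp. Math. \textbf{545} (2011), 123--154.

\bibitem{KKS} N.~J. Korevaar, R.~Kusner and B.~Solomon, \emph{The structure of
complete embedded surfaces with constant mean curvature}, J. Differential Geom.
\textbf{30} (1989), 465--503.

\bibitem{Maggi} F.~Maggi, \emph{Sets of Finite Perimeter and Geometric
Variational Problems}, Cambridge University Press, 2012.

\bibitem{McG} I.~McGillivray, \emph{An isoperimetric inequality in the plane
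with a log-convex density}, Ric. Mat. \textbf{67} (2018), 817--874.

\bibitem{MP} F.~Morgan and A.~Pratelli, \emph{Existence of isoperimetric regions
in $\R^n$ with density}, Ann. Global Anal. Geom. \textbf{43} (2013), 331--365.

\bibitem{RCBM} C.~Rosales, A.~Ca\~nete, V.~Bayle and F.~Morgan, \emph{On the
isoperimetric problem in Euclidean space with density}, Calc. Var. Partial
Differential Equations \textbf{31} (2008), 27--46.

\end{thebibliography}

\end{document}
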